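\documentclass[11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question}{Question}
\newtheorem*{main}{Main Theorem}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\shHom}{\mathcal H\mathit{om}}
\DeclareMathOperator{\shExt}{\mathcal E\mathit{xt}}

\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
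\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\fm}{\mathfrak m}
\newcommand{\reg}{\mathrm{reg}}

\begin{document}

\title[Smoothing Cycles of Odd Codimension]
{Smoothing Algebraic Cycles of Odd Codimension and Dimension at Most $6$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that on a smooth complex projective variety, twice any cycle
of odd codimension and of dimension at most $6$ is rationally
equivalent to an integral combination of smooth subvarieties.  For
these cycles this answers a question of Borel and Haefliger at every
odd prime.

The principal cases are those of codimension $5$ in varieties of
dimensions $10$ and $11$.  They lie outside the range of the theorem of
Koll\'ar and Voisin, and the best multiple previously known was
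Kleiman's $24$.  Instead of representing a cycle by Chern classes, we
move it as a divisor on determinantal varieties, using roots of its
canonical sheaf, until it becomes smooth and subcanonical.
\end{abstract}

\maketitle

Every divisor on a smooth projective variety $X$ is linearly equivalent
to a difference of smooth hypersurfaces, by Bertini's theorem.  Part of
this survives in codimension $2$.  There every cycle class is a
combination of degeneracy loci of maps of vector bundles, and general
loci of this kind are smooth as long as their dimension is at most $3$.

In higher codimension Chern classes account only for certain multiples
of a cycle, and much less is known.  Call a class in the Chow group of
$X$ {\em smoothable} if it is an integral combination of classes of
smooth subvarieties.  The following problem was posed, for homology
classes, in \cite[5.17]{BH}.

\begin{question}[Borel--Haefliger]
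Is every algebraic cycle on a smooth complex projective variety
smoothable\textup?
\end{question}

Let $d$ be the dimension of the cycle $z$ and $c$ its codimension.
When $d<c$ the answer is yes, by Hironaka \cite{Hironaka} for $d\leq 3$
and by Koll\'ar and Voisin \cite{KV} in general.  When $d\geq c$ it can
be no.  Counterexamples were found by Hartshorne, Rees and Thomas
\cite{HRT}, Debarre \cite{Debarre}, Benoist \cite{Benoist}, and Benoist
and Debarre \cite{BD}; they include $(d,c)=(4,2)$ and $(6,6)$.  All of
these rest on congruences modulo powers of $2$, which leaves the
question at the odd primes.  For large $d$ a positive answer is
unlikely even with rational coefficients, since it would contradict
Hartshorne's conjecture on complete intersections (Benoist--Voisin
\cite{BV}).  The general positive result available for $d\geq c$ is
that of Kleiman \cite[Theorem 5.8]{Kleiman}: if $d\leq c+1$, then
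$(c-1)!\,z$ is smoothable.  It gives no information at the primes
smaller than $c$.

In this paper we prove the following.

\begin{main}
Let $X$ be a smooth complex projective variety, and let $z$ be a cycle
on $X$ of odd codimension and of dimension at most $6$.  Then $2z$ is
smoothable.
\end{main}

Most of the work concerns $(d,c)=(5,5)$ and $(6,5)$, where Kleiman's
multiple is $24$.  In codimension $3$ we prove more: a subvariety of
dimension at most $6$ which carries a theta characteristic is itself
smoothable (Theorem \ref{theta.three}).  This applies to the minimal
class $\theta^3/3!$ on any Jacobian of dimension at most $9$.  We do
not decide here when the factor $2$ can be dropped, and the method does
not reach even codimension.

The construction is as follows.  Suppose that the canonical sheaf of a
subvariety $Z$ is, up to a twist, the $e$-th power of a rank one sheaf
$\cM$.  Choose $t$ generators of $\cM$ and $t+e-1$ general relations
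among them.  In a complete intersection where $Z$ has codimension
$e+1$, the resulting matrix drops rank on a variety $W$ which contains
$Z$ as a divisor.  Its cokernel defines a divisor class $\zeta$ on $W$.
Up to twists $K_W=(e-1)\zeta$, so the given isomorphism is the residue
of a section of $\cO_W(Z-\zeta)$.  We replace $Z$ by the zero divisor
$Z'$ of this section.  This changes the class only by complete
intersections, and it lowers the exponent by two:
\[
K_Z=e\,\zeta,\qquad K_{Z'}=(e-2)\,\zeta .
\]
In codimension $5$ a double cover lets us start with $e=4$.  The first
step removes the self-intersections of $Z$, and the second makes it
subcanonical.  Gorenstein double links then remove the singularities
which remain.

Several ingredients are classical.  Smoothing cycles by linkage goes
back to Hironaka \cite{Hironaka}.  Divisors on determinantal schemes,
and the fact that twisted anticanonical divisors are Gorenstein, are
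basic tools of Gorenstein liaison \cite{KMMNP}.  The sections with
prescribed residue are those of Kustin--Miller unprojection \cite{PR}.
Our last step is a global form of arguments of Watanabe \cite{Watanabe}
and of Kustin and Miller \cite{KM}, who showed that general Gorenstein
double links preserve regularity up to codimension $6$.

\subsection*{Structure of the paper}

In \S\ref{sect.prelim} we collect facts about determinantal schemes and
double links.  The construction is carried out in
\S\ref{sect.residue}.  We use it to smooth subcanonical subschemes in
\S\ref{sect.subcan}, and to treat codimension $3$ in
\S\ref{sect.three}.  In \S\ref{sect.generic} we adapt the moving lemma
of Koll\'ar and Voisin to our needs.  In \S\ref{sect.five} we treat
codimension $5$ and finish the proof of the Main Theorem.

\section{Determinantal schemes and double links}
\label{sect.prelim}

Throughout, $X$ is a smooth complex projective variety of dimension
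$n$, and $H$ is the class of a very ample line bundle $\cO_X(1)$.  For
classes of codimension $c$ we write $z\equiv z'$ if
$z-z'\in H^{c-1}\cdot\CH^1(X)$.  This subgroup is generated by smooth
complete intersections.

We use Bertini's theorem in the following form.  If a vector bundle on
a smooth variety is generated by a finite-dimensional space of
sections, then a general member of that space, or of a coset of it, is
transversal to any given smooth subvariety of the total space.  For a
coherent sheaf we apply this on smooth strata over which its
restriction is locally free.  The words ``by transversality'' refer to
this principle.  Elements of a regular local ring are {\em independent}
if they are part of a regular system of parameters.

\subsection{Duality}
If $Z\subset X$ has pure codimension $c$, we put
$\omega_Z=\shExt^c(\cO_Z,\omega_X)$, and
$\cM^\vee=\shHom(\cM,\omega_Z)$ for an $\cO_Z$-module $\cM$.  If $Z$
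has codimension $j$ in a Cohen--Macaulay subscheme $V$, then
$\cM^\vee=\shExt^j_V(\cM,\omega_V)$.  We call $Z$ {\em subcanonical} if
it is Gorenstein and $\omega_Z\cong L|_Z$ for a line bundle $L$ on $X$.

A {\em theta characteristic} on a reduced $Z$ is a maximal
Cohen--Macaulay sheaf $\cM$ of generic rank one, together with an
isomorphism $\cM\otimes L\cong\cM^\vee$ for some line bundle $L$ on
$X$.  Since $\omega_Z$ is torsion-free, the associated pairing is
symmetric, so it gives a map $S^2\cM\otimes L\to\omega_Z$.

\subsection{Determinantal schemes \cite[Appendix A2.6]{Eisenbud}}
\label{determinantal}
Let $V$ be a Gorenstein scheme, let $e\geq2$, and let
$\phi:\cF\to\cE$ be a map of vector bundles of ranks $t+e-1$ and $t$.
Suppose that its maximal minors define a subscheme $W$ of codimension
$e$.  Then $W$ is Cohen--Macaulay, and $\cC:=\coker\phi$ is a maximal
Cohen--Macaulay sheaf on $W$.  With
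$N:=\omega_V\otimes\det\cE\otimes\det\cF^*$ one has
\begin{equation}
\label{canonical}
\omega_W\cong S^{e-1}\cC\otimes N,\qquad
\cC^\vee\cong S^{e-2}\cC\otimes N,
\end{equation}
where $S^0\cC=\cO_W$.  Moreover there is an exact sequence
\begin{equation}
\label{sym.res}
0\to\Lambda^e\cF\to\dots\to\cF\otimes S^{e-1}\cE\to S^e\cE\to
S^e\cC\to0 .
\end{equation}

Over a local ring $R$ we say that $\phi$ {\em reduces to} a matrix if
it is equivalent to the direct sum of that matrix and an identity
matrix.  If $\phi$ reduces to a matrix with two rows $(f_i)$ and
$(g_i)$, then $\cC$ has generators $\epsilon_1,\epsilon_2$ with
relations $f_i\epsilon_1+g_i\epsilon_2=0$.  If $\alpha$ or $\beta$ is a
unit, then
\begin{equation}
\label{section}
\cC/(\alpha\epsilon_1+\beta\epsilon_2)\cong R/(\beta f_i-\alpha g_i)_i .
\end{equation}
We use this to compute divisors of sections of $\cC$.

\subsection{Double links \cite{KM} \cite{PR} \cite{Watanabe}}
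Let $(R,\fm,k)$ be a regular local ring, and let $I$ be an ideal of
height $c$ with $R/I$ Gorenstein.  Let $f_1,\dots,f_{c-1}\in I$ be a
regular sequence such that $\bar R:=R/(f)$ is a domain.  Put
$\bar I=I\bar R$ and $G=\Hom(\bar I,\bar R)$, and let $\iota\in G$ be
the inclusion.  Then
$G/\bar R\iota=\Ext^1_{\bar R}(R/I,\bar R)\cong R/I$.  Let
$\sigma\in G$ generate this quotient, and let $I'\subset R$ be the
preimage of $\sigma(\bar I)$.  Either $I'=R$, or $R/I'$ is
Cohen--Macaulay of codimension $c$.  In the second case it is
Gorenstein, because its canonical module $G/\bar R\sigma$ is generated
by $\iota$.

\begin{lemma}
\label{ci.link}
Suppose that $I=(x_1,\dots,x_c)$, and that the $f_j$ span a subspace of
dimension $c-1-i$ in $I/\fm I$.

\textup{(a)} If $i=0$, then $I'=R$.

\textup{(b)} If $i=1$, choose the generators so that
$(f)=(x_1,\dots,x_{c-2},ax_{c-1}+bx_c)$.  Then $R/I'$ is a complete
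intersection, and it is regular if $x_1,\dots,x_c,a,b$ are independent.

\textup{(c)} If $i=2$ and $R/I$ is regular, then $R/I'$ becomes regular
after replacing $\sigma$ by $\sigma+h\iota$, for any $h$ whose residue
modulo $\fm$ avoids one value.
\end{lemma}

\begin{proof}
Write $f=Ax$, and let $\delta_1,\dots,\delta_c$ be the signed maximal
minors of $A$.  Choose $j$ with $x_j\neq0$ in $\bar R$.  Evaluation at
$x_j$ identifies $G$ with $((f,x_j):I)\bar R$, which is
$(x_j,\delta_j)\bar R$ by \cite[2.3.10]{BrH}.  By Cramer's rule
$x_l\delta_j=x_j\delta_l$ in $\bar R$.  So $G$ is generated by $\iota$
and the map $s:x_l\mapsto\delta_l$.  Up to a unit we have
$\sigma=s-g\iota$ for some $g$, and
\[
I'=(f,\ \delta_1-gx_1,\ \dots,\ \delta_c-gx_c).
\]
In case (a) some $\delta_l$ is a unit.  In case (b) we get
$I'=(x_1,\dots,x_{c-2},b-gx_{c-1},a+gx_c)$.  In case (c) all $\delta_l$
lie in $\fm^2$, so $I'$ contains $c$ independent elements as soon as
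$g$ is a unit.
\end{proof}

\begin{lemma}
\label{pf.link}
Suppose that $c=3$ and that $I$ is minimally generated by $\mu\geq5$
elements.  If $f_1,f_2$ are not both in $\fm I$, then $I'$ is generated
by $\mu$ elements.  If they are part of a minimal system of generators
of $I$, then $I'$ is generated by $\mu-2$ elements.
\end{lemma}

\begin{proof}
We may assume $I'\neq R$.  In the first case $I'\bar R\cong\bar I$ is
generated by $\mu-1$ elements, so $I'$ is generated by $\mu+1$.  The
claim follows because the minimal number of generators of a Gorenstein
ideal of height $3$ is odd \cite{Watanabe}.

In the second case we may assume by \cite{BE} that $f_1,f_2$ are the
first two of the signed submaximal Pfaffians $f_1,\dots,f_\mu$ of an
alternating matrix with entries in $\fm$, and that these Pfaffians
generate $I$.  Delete the first two rows and columns to get a matrix
$B$, with signed submaximal Pfaffians $q_3,\dots,q_\mu\in\fm$.
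Expansion along a row gives $f_1,f_2\in\fm\cdot(q)$.  By Nakayama's
lemma the $q_j$ do not all vanish in $\bar R$, so $B$ has corank one
over the fraction field of $\bar R$.  Both $(q_j)$ and $(f_j)_{j\geq3}$
lie in its kernel.  Hence $f_j\mapsto q_j$ defines an injective
$\kappa\in G$, with cokernel $R/(q)$.

For $\tau\in G$ let $\tau_*$ be the induced map
$\Tor^R_1(\bar I,k)\to\Tor^R_1(\bar R,k)=(f)/\fm(f)$.  The hypothesis
gives $\iota_*=0$, and $f_1,f_2\in\fm\cdot(q)$ shows that $\kappa_*$ is
surjective.  Since $G=\bar R\iota+\bar R\sigma$, the map $\sigma_*$ is
surjective as well.  Therefore $I'/\fm I'=\Tor_1^R(R/I',k)$ injects
into $\bar I\otimes k$, which has dimension $\mu-2$.
\end{proof}

\section{The residue construction}
\label{sect.residue}

In this section we set up the operation which is used in all that
follows.  Fix $d\geq1$ and $e\geq2$.  The input consists of:
\begin{enumerate}
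\item A reduced subscheme $Z\subset X$ of pure dimension $d$.
\item A complete intersection $V\supset Z$ of dimension $d+e+1$, cut
out by sections of powers of $\cO_X(1)$, which is smooth outside $Z$
and at the generic points of $Z$.  We allow $V=X$.
\item A maximal Cohen--Macaulay sheaf $\cM$ of generic rank one on $Z$,
a line bundle $L$ on $X$, and a map $\eta:S^e\cM\otimes L\to\omega_Z$
which is an isomorphism over the smooth locus $Z_\reg$.
\end{enumerate}
Choose an exact sequence $0\to\cK\to\cE\to\cM\to0$ with
$\cE=\cO_V(-r)^t$ and
\begin{equation}
\label{lifting}
H^{e+1}\bigl(V,\omega_V\otimes L^{-1}(er)\bigr)=0 .
\end{equation}
This is possible for all large $r$.  Then take $m\gg0$, put
$\cF=\cO_V(-m)^{t+e-1}$, and let $\phi:\cF\to\cK\subset\cE$ be a
general map.  Define $W$, $\cC$ and $N$ as in \S\ref{determinantal}.
By adjunction $N$ comes from a line bundle on $X$, which we denote by
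the same letter.  Finally put
\begin{align*}
\cJ&:=\cK/\phi(\cF)=\ker(\cC\to\cM), & N'&:=N\otimes L^{-1},\\
\cA&:=\shHom(\cC,\cO_W)\otimes N', & \cG&:=\shHom(\cJ,\cO_W)\otimes N'.
\end{align*}

\begin{theorem}
\label{residue}
\textup{(a)} The scheme $W$ is normal of pure dimension $d+1$.  There
is a Weil divisor $\zeta$ on $W$ with $\cC\cong\cO_W(\zeta)$ and
$\cJ\cong\cO_W(\zeta-Z)$.

\textup{(b)} There is an exact sequence
\begin{equation}
\label{res.seq}
0\to\cA\to\cG\to\shHom(S^e\cM\otimes L,\omega_Z)\to0 .
\end{equation}
The sheaf $\cA$ is globally generated, and $H^1(\cA)=0$.

\textup{(c)} Let $\sigma\in H^0(\cG)$ be a general lifting of $\eta$,
and let $Z'\subset W$ be its zero divisor.  Then $Z'$ is reduced and
Cohen--Macaulay, and $[Z']\equiv[Z]$.  It is smooth at its points in
$W_\reg\setminus Z$.  It contains no normal point of $Z$ at which $\cJ$
is cyclic.
\end{theorem}

\begin{proof}
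(a) Outside $Z$ we have $\cK=\cE$, so by transversality $W\setminus Z$
has codimension $e$ in $V$.  It is smooth, with $\cC$ invertible, except
where $\phi$ has corank at least $2$, and this locus has codimension
$e+2$ in $W$.  Since $Z$ has codimension $e+1$, the facts of
\S\ref{determinantal} apply.  At a general point of any component of
$Z$ we have $\cK\cong\cO_V^{t-1}\oplus\cI_{Z/V}$, and $\phi$ reduces to
a row of $e$ independent elements.  Thus $W$ is smooth and $\cC$ is
invertible in codimension one, and $W$ is normal.  Both $\cC$ and $\cJ$
are maximal Cohen--Macaulay on $W$, hence reflexive.

(b) Let $\cJ_e=\ker(S^e\cC\to S^e\cM)$.  Apply
$\shExt_V^\bullet(-,\omega_V\otimes L^{-1})$ to the sequence defining
$\cJ_e$.  By \eqref{sym.res} the sheaf $S^e\cC$ has no $\shExt^{e+1}$,
so we obtain
\[
0\to\shHom(S^e\cC\otimes L,\omega_W)\to\shHom(\cJ_e\otimes L,\omega_W)
\to\shHom(S^e\cM\otimes L,\omega_Z)\to0 .
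\]
The first two sheaves are reflexive, and by \eqref{canonical} they
agree with $\cA\subset\cG$ in codimension one.  This gives
\eqref{res.seq}.  At the generic points of $Z$ its second map is the
Poincar\'e residue.

The dual of \eqref{sym.res} is a resolution of $\cA$.  For
$0\leq j\leq e$ its term in homological degree $e-j$ is a sum of copies
of $\omega_V\otimes L^{-1}(jm+(e-j)r)$.  For $m\gg0$ the term with
$j=e$ is globally generated.  The group $H^{e-j+1}$ of the $j$-th of
these bundles vanishes, by Serre's theorem if $j\geq1$ and by
\eqref{lifting} if $j=0$.  Hence $H^1(\cA)=0$.

(c) The ideal of $Z'$ in $W$ is the isomorphic image of
$\cJ\otimes N'^{-1}$ under $\sigma$, so $Z'$ is Cohen--Macaulay.
Outside $Z$ we have $\cG=\cA$, and smoothness on $W_\reg\setminus Z$
follows by transversality.  Near a normal point of $Z$ the last term of
\eqref{res.seq} is $\cO_Z\cdot\eta$.  If $\cJ$ is cyclic there, then
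$\cG$ is invertible, and $\sigma$ generates it by Nakayama's lemma.  In
particular $Z'$ contains no component of $Z$, so it is generically
smooth and hence reduced.

Finally $[Z']=[Z]-[\zeta]+c_1(N')\cdot[W]$.  A general map
$\cO_V(-r)\to\cE$ gives a section of $\cC(r)$, whose divisor is the
cycle of the degeneracy locus of $\cF\oplus\cO_V(-r)\to\cE$.  So the
Thom--Porteous formula \cite[14.4]{Fulton} shows that the classes of
$W$ and $\zeta$ in $X$ are multiples of powers of $H$.
\end{proof}

\begin{proposition}
\label{gorenstein}
Suppose either that $e=2$ and $\eta$ comes from a theta characteristic,
or that $\cE=\cO_V$, $\cM=\cO_Z$ and $\eta$ is an isomorphism.  Then
$Z'$ is subcanonical, with $\omega_{Z'}\cong L'|_{Z'}$ for
$L':=N\otimes N'$.  Moreover $H^d(X,L')=0$.
\end{proposition}

\begin{proof}
In both cases $\omega_W=\cC\otimes N$, so $\cC^\vee=N|_W$, and $\eta$
induces an isomorphism $\cM\otimes N\cong\cM^\vee\otimes N'$.
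Dualizing the inclusions $\sigma:\cJ\otimes N'^{-1}\to\cO_W$ and
$\cJ\to\cC$ gives exact sequences
\begin{gather*}
0\to\cC\otimes N\to\cJ^\vee\otimes N'\to\omega_{Z'}\to0,\\
0\to L'|_W\to\cJ^\vee\otimes N'\to\cM^\vee\otimes N'\to0 .
\end{gather*}
The composite $\cC\otimes N\to\cM^\vee\otimes N'$ is the map induced by
$\eta$.  Indeed, the target is torsion-free on $Z$, and at the generic
points of $Z$ this says that the residue of $\sigma$ is $\eta$.  So the
composite is surjective.  Consequently $L'|_W\to\omega_{Z'}$ is
surjective as well.  Since $\omega_{Z'}$ is a faithful
$\cO_{Z'}$-module, it is isomorphic to $L'|_{Z'}$.  The last assertion
holds because $m\gg0$.
\end{proof}

\section{Smoothing subcanonical subschemes}
\label{sect.subcan}

We first apply the construction with $\cM=\cO_Z$.  The vanishing
assumed below is dual to $H^c(X,\omega_X\otimes L^{-1})=0$.  In
codimension $3$ it makes $Z$ strongly subcanonical in the sense of
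Eisenbud, Popescu and Walter \cite{EPW}.

\begin{theorem}
\label{smoothing}
Let $Z\subset X$ be a reduced subcanonical subscheme of codimension
$c\geq3$ and dimension $1\leq d\leq6$, with $\omega_Z\cong L|_Z$ and
$H^d(X,L)=0$.  Suppose either that $c=3$, or that $Z$ is a local
complete intersection outside finitely many points, at which its
embedding dimension is at most $d+3$.  Then $[Z]\equiv[Z'']$ for a
smooth subcanonical subscheme $Z''$.
\end{theorem}

\begin{proof}
Take $V=X$, $e=c-1$, $\cE=\cO_X$ and $\cM=\cO_Z$ in
\S\ref{sect.residue}.  Condition \eqref{lifting} holds by Serre
duality.  Now $W$ is cut out by general sections $f_1,\dots,f_{c-1}$ of
$\cI_Z(m)$, and $Z'$ is smooth outside $Z$.  Along $Z$ it is described
by Lemmas \ref{ci.link} and \ref{pf.link}.  By Proposition
\ref{gorenstein} it is subcanonical with the required vanishing.  We
show that its singularities are better than those of $Z$, so that we
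can iterate.

On the open set where $Z$ is a local complete intersection, consider
the map $\cO_Z(-m)^{c-1}\to\cI_Z/\cI_Z^2$.  On each smooth stratum it
has a kernel of dimension $i$ in codimension $i(i+1)$.  As $d\leq6$, we
have $i\leq2$, and $i=2$ occurs only at finitely many points of
$Z_\reg$.  By transversality and Lemma \ref{ci.link}, the scheme $Z'$ is
a local complete intersection along this open set and is smooth along
$Z_\reg$.

Let $p$ be a point where $Z$ is not a local complete intersection, and
let $\mu_Z(p)$ be the number of generators of $\cI_{Z,p}$.  Suppose
first that there are finitely many such points, of embedding dimension
at most $d+3$.  At each of them $f_1,\dots,f_{c-3}$ cut out a smooth
germ, in which $f_{c-2},f_{c-1}$ are part of a minimal system of
equations for $Z$.  Hence $Z'$ has embedding dimension at most $d+3$ at
$p$, and $\mu_{Z'}(p)\leq\mu_Z(p)-2$ by Lemma \ref{pf.link}.

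Suppose instead that $c=3$.  The condition that $f_1$ and $f_2$ both
lie in $\fm_p\cI_{Z,p}$ has codimension $2\mu_Z(p)\geq10$, so it holds
at no such point $p$.  By Lemma \ref{pf.link} we get
$\mu_{Z'}(p)\leq\mu_Z(p)$ at all of them, with strict inequality at any
finite set of them chosen in advance.  Choose one point on each
component of the closed set where $\mu_Z$ is maximal.  Then either the
maximum drops, or the dimension of the set where it is attained drops.

In both cases we reach a local complete intersection after finitely
many steps.  From then on $\Sing Z'$ lies in the part of $\Sing Z$
where $i\geq1$.  So each further step lowers the dimension of the
singular locus, until it is empty.
\end{proof}

\section{Theta characteristics in codimension $3$}
\label{sect.three}

In codimension $3$ no information about singularities is needed.

\begin{theorem}
\label{theta.three}
Let $4\leq n\leq9$, and let $Z\subset X$ be a reduced subscheme of pure
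codimension $3$ which carries a theta characteristic.  Then $[Z]$ is an
integral combination of classes of smooth subcanonical subvarieties.
\end{theorem}

\begin{proof}
Apply Theorem \ref{residue} and Proposition \ref{gorenstein} with $V=X$
and $e=2$, and then Theorem \ref{smoothing}.
\end{proof}

For example, $Z$ may be the image of a finite birational map $f$ from a
smooth variety whose canonical bundle is a square modulo $f^*\Pic X$.
By \eqref{canonical}, it may also be a reduced degeneracy locus with
$e=3$ on which the generic corank is one.

\begin{corollary}
\label{twice.three}
If $4\leq n\leq9$ and $z\in\CH^3(X)$, then $2z$ is smoothable.
\end{corollary}

\begin{proof}
Let $z=[Z]$.  As in \cite{Kleiman}, resolve $\cO_Z$ by sums of line
bundles $\cO_X(j)$ until the kernel is locally free.  Twisting this
kernel and adding trivial summands gives a globally generated bundle
$\mathcal B$ of rank $b\geq3$ with $c_3(\mathcal B)\equiv\pm2[Z]$, by
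\cite[Example 15.3.1]{Fulton}.  This Chern class is represented by the
degeneracy locus of a general map $\mathcal B^*\to\cO_X^{b-2}$, to
which Theorem \ref{theta.three} applies.
\end{proof}

Benoist and Debarre \cite{BD} leave open whether $\theta^3/3!$ can fail
to be a combination of smooth subvarieties on a Jacobian.  Any example
must have dimension at least $10$.

\begin{corollary}
On the Jacobian of any smooth curve of genus $4\leq g\leq9$, the class
$\theta^3/3!$ is an integral combination of classes of smooth
subvarieties.
\end{corollary}

\begin{proof}
It is the class of $W_{g-3}$, which is a reduced degeneracy locus with
$e=3$ and generic corank one \cite[Chapter IV]{ACGH}.
\end{proof}

\section{Generic maps with divisible canonical class}
\label{sect.generic}

In this section we choose the representatives from which the
construction will start in codimension $5$.  Koll\'ar and Voisin prove
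that every cycle is a flat pushforward of products of divisors
\cite[Theorem 1.6]{KV}.  We need the flat maps to have reduced fibers.
Their proof gives this, as we now check.

\begin{lemma}
\label{reduced}
The group $\CH(X)$ is generated by the classes $\pi_*(D_1\cdots D_k)$,
where $P$ is smooth and projective, $\pi:P\to X$ is flat with reduced
fibers, and the $D_i$ are divisors on $P$.
\end{lemma}

\begin{proof}
Let $G(X)$ be the subgroup generated by these classes.  The groups $G$
are preserved by products with divisors, by smooth pullbacks, and by
pushforwards along flat maps with reduced fibers.

Let $j:Y\to X$ be the inclusion of a smooth hypersurface.  Let $T$ be
the blowup of $Y\times X$ along the graph of $j$, with exceptional
divisor $E$ and projections $p:T\to Y$ and $q:T\to X$.  Then $p$ is
smooth.  In local coordinates $q$ is the product of an identity map
with the deformation of $Y$ to the normal cone of a point, so it is
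flat with reduced fibers.  Since $j_*w=\pm q_*(E^n\cdot p^*w)$, we get
$j_*G(Y)\subset G(X)$.

Next let $Y$ be the zero scheme of a transversal section of a bundle
$\mathcal B$ of rank $b$.  The section defines a smooth hypersurface in
$\mathbb P(\mathcal B)$, and in this hypersurface
$\mathbb P(\mathcal B|_Y)$ is the zero scheme of a transversal section
of a bundle of rank $b-1$.  Every element of $G(Y)$ is the pushforward
of an element of $G(\mathbb P(\mathcal B|_Y))$.  By induction on $b$,
the group $G(Y)$ pushes forward into $G(X)$.  The blowup of $X$ along
$Y$ is a zero scheme of the same kind in $\mathbb P(\mathcal B^*)$, so
pushforward along this blowup also preserves $G$.

By \cite[Corollary 1.10]{KV}, the class of a smooth subvariety whose
dimension is less than a quarter of the ambient dimension is the
pushforward of a product of divisors along a sequence of such blowups.
Apply this to a resolution of a given subvariety of $X$, embedded in
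$X\times\mathbb P^M$ with $M$ large, and project to $X$.
\end{proof}

\begin{proposition}
\label{generic}
Let $d\in\{5,6\}$ and $n=d+5$.  For $z\in\CH_d(X)$, the class $2z$ is
an integral combination of classes $f_*[Y]$, where $Y$ is a smooth
projective $d$-fold, $\omega_Y$ is a fourth power in $\Pic Y$, and
$f:Y\to X$ has the following properties.

\textup{(a)} All fibers of $f$ have length at most $2$, and only
finitely many are nonreduced.

\textup{(b)} The subscheme $\Delta\subset X$ over which $f_*\cO_Y$ is
locally free of rank $2$ is smooth of pure codimension $10$.
\end{proposition}

\begin{proof}
We may take $z=\pi_*(D_1\cdots D_k)$ as in Lemma \ref{reduced}, with
$P$ connected of dimension $k+d$.  The fibers of $\pi$ have dimension
$k-5$.  After replacing $P$ by $P\times\mathbb P^1$ and adding a
divisor, we may assume that this is positive.

For $J\subset\{1,\dots,k\}$ choose a very positive divisor $B_J$
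congruent to $-K_P-\sum_{i\in J}D_i$ modulo $4\Pic P$.  Containing a
given curve imposes more than $n$ conditions on $|2B_J|$.  So a general
member is smooth and contains no component of any fiber of $\pi$.  Let
$\rho_J:Q_J\to P$ be the associated double cover.  Then $Q_J\to X$ is
flat, and its fibers are Cohen--Macaulay and generically reduced, hence
reduced.

Now choose $A$ so ample that on every $Q_J$ the pullbacks of $4A$ and of
all $D_i+4A$ separate subschemes of length $3$.  Let $Y_J\subset Q_J$
be a general complete intersection of $k$ divisors, of class
$\rho_J^*(D_i+4A)$ for $i\in J$ and $\rho_J^*(4A)$ for $i\notin J$.
Expanding the product of the $(D_i+4A)-4A$ gives
\[
2\,D_1\cdots D_k=\sum_J(-1)^{k-|J|}\rho_{J*}[Y_J].
\]
By adjunction $\omega_{Y_J}$ is a fourth power.

It remains to check (a) and (b) for $Y=Y_J$.  Write $q:Q\to X$ for the
flat map.  For $l\leq3$, a subscheme of $Q$ of length $l$ imposes $lk$
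independent conditions on the equations of $Y$.  Let $Q_s$ be the locus
where $dq$ has rank $s<n$.  Its image has dimension at most $s$, and it
meets each fiber inside the singular locus of that fiber.  So
$\dim Q_s\leq s+k-6$.  The tangent directions to fibers at points of
$Q_s$ therefore form a family of dimension at most
\[
(s+k-6)+(k+d-s-1)=2k+d-7<2k .
\]
The pairs of points in a fiber, one of which is in $Q_s$, form a family
of dimension at most $(s+k-6)+(k-5)\leq2k+d-7$.  Hence every subscheme
of length $2$ of a fiber of $f$ lies in the open set $Q^\circ$ where
$q$ is smooth.

For $l\leq3$ the scheme $\Hilb^l(Q^\circ/X)$ is smooth of dimension
$n+l(k-5)$.  By transversality $\Hilb^3(Y/X)$ is empty, and
$\Hilb^2(Y/X)$ is smooth of dimension $n-10\leq1$, with only finitely
many points corresponding to nonreduced subschemes.  Since $f_*\cO_Y$
is locally generated by two elements, $\Hilb^2(Y/X)=\Delta$.
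\end{proof}

\section{Cycles of codimension $5$}
\label{sect.five}

We will apply the construction of \S\ref{sect.residue} with $e=4$ and
then with $e=2$.  We begin with the part of the local analysis which is
common to the two steps.  Say that $Z'$ has a {\em Segre point} at $p$
if there are independent elements $u,v,x_1,\dots,x_e,y_1,\dots,y_e$ of
$\cO_{V,p}$ such that $Z'$ is defined by $u$, $v$ and the $2\times2$
minors of
\begin{equation}
\label{segre}
\begin{pmatrix}x_1&\cdots&x_e\\ y_1&\cdots&y_e\end{pmatrix},
\end{equation}
and $\cC|_{Z'}$ is the cokernel of this matrix on $Z'$.  For $e=2$ this
is a complete intersection.

\begin{lemma}
\label{local}
Let $d\leq6$ and $e\in\{2,4\}$, and put
$U=V\setminus(\Sing V\cup\Sing Z)$.  Every point of $Z'\cap U$ is a
smooth point or a Segre point of $Z'$, with finitely many exceptions if
$e=2$ and none if $e=4$.  Moreover $\dim(Z\cap Z'\cap U)\leq d-2$.
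\end{lemma}

\begin{proof}
Outside $Z$, corank $3$ would occur in codimension $3e+6>\dim V$.  So
we need only consider the locus of corank $2$, which has dimension
$d-e-1$.  There $\phi$ reduces to a matrix with independent entries and
rows $(x_0,\dots,x_e)$, $(y_0,\dots,y_e)$.  By \eqref{section} the
divisor of $\epsilon_2$ is defined by the first row, so
$\cG=\cA\cong(x_0,\dots,x_e)\cO_W$.  This module has $e+1$ minimal
generators.  By transversality $\sigma$ is a minimal generator outside
a set of dimension $d-2e-2$, which is finite if $e=2$ and empty if
$e=4$.  After a column operation we then have $\sigma=x_0$.  The
divisor of the function $x_0$ on $W$ is the sum of
$\{x_0=\dots=x_e=0\}$ and $W\cap\{x_0=y_0=0\}$.  So $Z'$ is the second
of these, and we have a Segre point.

On $Z\cap U$ the sheaf $\cK|_Z$ is locally free of rank $t+e$.  It is
an extension of $\cK':=\ker(\cE|_Z\to\cM)$, of rank $t-1$, by the
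conormal bundle of $Z$ in $V$.  At a point $p$, let $i$ be the
dimension of the kernel of $\cF\to\cK|_Z$, and let $j$ be the dimension
of the cokernel of $\cF\to\cK'$.  By transversality the pair $(i,j)$
occurs in codimension $j(e+j)+i(i+1-j)$.  So the possibilities are
$i=0$ and
\[
(i,j)=(1,0),\ (2,0),\ (1,1),\qquad\text{in codimensions } 2,\ 6,\ e+2 .
\]
If $i=0$, then $\cJ$ is cyclic and $p\notin Z'$.  This proves the last
assertion.  If $j=0$, then $\phi$ reduces to a row of $e$ elements of
$\cI_{Z/V}$, and $Z'$ is smooth at $p$ by transversality and Lemma
\ref{ci.link}.

If $(i,j)=(1,1)$, then $\phi$ reduces to
\begin{equation}
\label{special}
\begin{pmatrix}ax_0&x_1&\cdots&x_e\\ y_0&y_1&\cdots&y_e\end{pmatrix},
\end{equation}
where $\cI_{Z/V}=(x_0,\dots,x_e)$, and where $a$ and all the $x_l,y_l$
are independent by transversality.  The divisor of $\epsilon_2$ is
$Z+Z_0$, with $Z_0=\{a=x_1=\dots=x_e=0\}$.  So $\cA\subset\cG$ is
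identified with the pair of ideals
$(ax_0,x_1,\dots,x_e)\subset(a,x_1,\dots,x_e)$ of $\cO_W$.  Since
$\sigma$ generates $\cG/\cA$, it is a unit multiple of some
$a+\sum_{l\geq1}\lambda_lx_l$.  Add $x_0\lambda_l$ times the $l$-th
column to the zeroth, for each $l\geq1$.  This keeps the form
\eqref{special} and lets us assume $\sigma=a$.  The divisor of $a$ on
$W$ is the sum of $Z_0$ and $W\cap\{a=y_0=0\}$.  So $Z'$ is the second
of these, and again we have a Segre point.
\end{proof}

The first step removes the double locus.

\begin{proposition}
\label{step.one}
Let $f:Y\to X$ be as in Proposition \ref{generic}.  Then
$f_*[Y]\equiv[Z']$ for a normal subscheme $Z'\subset X$ with a theta
characteristic $\cM'$.  At each singular point $Z'$ is defined by
$u,v$ and the minors of a $2\times4$ matrix \eqref{segre}, with all ten
elements independent, and $\cM'$ is the cokernel of this matrix on
$Z'$.
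\end{proposition}

\begin{proof}
Write $\omega_Y=\vartheta^{\otimes4}$, and put $Z=f(Y)$ and
$\cM=f_*\vartheta$.  Since $f$ is an isomorphism outside $\Delta$,
which has codimension $5$ in $Z$, we have $\omega_Z=f_*\omega_Y$.
Multiplication gives $\eta:S^4\cM\to\omega_Z$, and
$\shHom(S^4\cM,\omega_Z)=f_*\cO_Y\cdot\eta$.  Apply Theorem
\ref{residue} with $V=X$, $e=4$ and $L=\cO_X$.  Lemma \ref{local}
describes $Z'$ outside $\Delta$.  We claim that $Z'$ is smooth along
$\Delta$.

Let $R$ be the completed local ring of $X$ at $p\in\Delta$.  Over $R$
we have $\cM\cong f_*\cO_Y=\tilde R/\mathfrak a$, where
$\tilde R=R[\tau]/(\tau^2-w)$ for some $w\in R$.  Now $Y$ is a local
complete intersection of codimension $6$ in
$\operatorname{Spec}R[\tau]$.  The polynomial $\tau^2-w$ is a minimal
local generator of its ideal, since it defines the fiber.  As
$\tilde R$ is semilocal, $\mathfrak a$ is generated by five elements.
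We have $\cK\cong R^{t-2}\oplus\mathfrak a$.

By transversality $\cF\to R^{t-2}$ is surjective at every
$p\in\Delta$.  So $\phi$ reduces to five elements of
$\mathfrak a\subset\tilde R=R^2$.  At the finitely many points with
nonreduced fiber we may assume that they generate $\mathfrak a$ as an
ideal.  At the other points $Z$ has two transversal smooth branches
$Z_1,Z_2$, and $\mathfrak a=I_1\oplus I_2$ is the sum of their ideals.
The five elements then give two $5\times5$ matrices, with values in
$I_1/\fm I_1$ and $I_2/\fm I_2$.  Since $\dim\Delta\leq1$, the sum of
their coranks is at most $1$.  This leaves two cases.

Suppose that the five elements $x_l+\tau y_l$ generate $\mathfrak a$.
Then the $x_l,y_l$ generate the ideal of $\Delta$, so they are
independent.  The section $\epsilon_2^2-w\epsilon_1^2$ of $S^2\cC$ cuts
out $Y$ in $\mathbb P(\cC)$, so its divisor on $W$ is $Z$.  Thus
$Z\sim2\zeta$ locally, and $\cG\cong\cO_W(Z-\zeta)\cong\cC$.  The
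section $\sigma$ is a minimal generator, because its image $\eta$ is
one.  By \eqref{section}, $Z'$ is defined by five elements
$\beta x_l-\alpha y_l$ with $\alpha$ or $\beta$ a unit.  So it is
smooth.

In the other case $\phi$ reduces to \eqref{special}, with
$I_1=(x_0,\dots,x_4)$ and $I_2=(y_0,\dots,y_4)$.  The eleven elements
$a,x_l,y_l$ are independent by transversality.  The divisors of
$\epsilon_1$ and $\epsilon_2$ are $Z_2$ and $Z_1+Z_0$, with
$Z_0=\{a=x_1=\dots=x_4=0\}$.  Hence $Z-\zeta\sim Z_1\sim\zeta-Z_0$.  So
$\cG$ is isomorphic to the submodule of $\cC$ of sections vanishing on
$Z_0$, which is generated by $a\epsilon_1$ and $\epsilon_2$.  Write
$\sigma=\alpha a\epsilon_1+\beta\epsilon_2$.  The residue of
$a\epsilon_1$ along $Z_2$ is zero and that of $\sigma$ is a unit, so
$\beta$ is a unit.  By \eqref{section} the divisor of $\sigma$, as a
section of $\cC$, is defined by
\[
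a(\beta x_0-\alpha y_0),\qquad \beta x_l-\alpha ay_l\quad(1\leq l\leq4).
\]
The factor $a$ gives $Z_0$.  The other factor gives $Z'$, which is
therefore smooth.  This proves the claim.

Thus $Z'$ has only smooth points and Segre points, and it is normal.
By Lemma \ref{local}, the open set $Z'\cap W_\reg\setminus Z$ has a
complement of codimension at least $2$ in $Z'$.  On this open set,
adjunction and \eqref{canonical} give
\[
\omega_{Z'}\cong(\omega_W\otimes\cA)|_{Z'}
\cong(\cC^{\otimes2}\otimes N\otimes N')|_{Z'} .
\]
So the reflexive hull $\cM'$ of $\cC|_{Z'}$ satisfies
$\cM'\otimes N\otimes N'\cong\cM'^\vee$.  It is invertible at the
smooth points.  At the Segre points $\cC|_{Z'}$ is already maximal
Cohen--Macaulay by \S\ref{determinantal}, so it equals $\cM'$.
\end{proof}

The second step makes the cycle subcanonical.

\begin{proposition}
\label{step.two}
Let $Z\subset X$, of dimension $d\in\{5,6\}$ and codimension $5$, and
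its theta characteristic $\cM$ be as in the conclusion of Proposition
\ref{step.one}.  Then $[Z]\equiv[Z']$ for a subscheme $Z'$ satisfying
the hypotheses of Theorem \ref{smoothing}.
\end{proposition}

\begin{proof}
Let $V$ be cut out by two general sections $h_1,h_2$ of a high twist of
$\cI_Z$.  It is smooth outside $Z$.  By transversality
$\Sing V\cap Z_\reg$ has dimension at most $d-4\leq2$, and the
differentials $dh_1,dh_2$ have rank one there.  The singular locus
$\Sigma$ of $Z$ is smooth of dimension $d-5$.  The image of $\cI_Z$ in
its conormal bundle is a subbundle of rank two, with local basis $u,v$.
The determinant of $h_1,h_2$ in this subbundle has finitely many simple
zeros, and none if $d=5$.  These are the points of
$\Sing V\cap\Sigma$.

Apply Theorem \ref{residue} and Proposition \ref{gorenstein} with this
$V$ and $e=2$.  Only the hypothesis on the singularities of $Z'$
remains to be checked.  Outside $\Sing V\cup\Sigma$ it follows from
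Lemma \ref{local}, because $\dim V=d+3$.  Three kinds of points remain.

Along $\Sing V\cap Z_\reg$ the fibers of $\cK$ have dimension $t+3$,
while $\cF$ has rank $t+1$ and $\ker(\cE|_Z\to\cM)$ has rank $t-1$.
Failure of $\cF$ to inject into the first, or to surject onto the last,
has codimension $3$ and so does not occur.  Hence $W$ is cut out in $X$
by four equations which span a subspace of dimension $3$ in
$\cI_Z/\fm\cI_Z$.  By Lemma \ref{ci.link}(b), $Z'$ is a local complete
intersection there.

Along $\Sigma\setminus\Sing V$ the minors of \eqref{segre} generate
$\cI_{Z/V}$, so this matrix presents $\cM$ over $\cO_V$.  The fibers of
$\cK$ therefore have dimension $t+2$.  Since $\dim\Sigma\leq1$, the
fibers of $\cF$ inject into them.  So $\cJ$ is cyclic, and $Z'$ misses
these points.

Finally let $p$ be one of the finitely many points of
$\Sigma\cap\Sing V$.  We show that $Z'$ has embedding dimension at most
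$d+3$ at $p$.  We may take $v=h_1$.  Apart from a free summand of rank
$t-2$, the module $\cK_p$ is generated by the four columns of
\eqref{segre} and by $(u,0)$ and $(0,u)$.  Since $\phi$ is general, we
may change \eqref{segre} by column operations and by multiples of $u$
so that $\phi$ reduces to its first three columns.  Then $\cJ_p$ is
generated by $u\epsilon_1$, $u\epsilon_2$ and
$\gamma:=x_4\epsilon_1+y_4\epsilon_2$.  Write
\[
h_2=bu+\sum_{i<j}c_{ij}(x_iy_j-x_jy_i)\quad\text{modulo } v .
\]
By the choice of $V$, the restriction $b|_\Sigma$ has a simple zero at
$p$.

If $u=0$ in the domain $\cO_{W,p}$, then $Z'\subset\{u=v=0\}$ and we
are done.  Otherwise define $\psi:\cC_p\to\cO_{W,p}$ by
\[
\psi(\epsilon_1)=\sum_{i\leq3}c_{i4}\,y_i,\qquad
\psi(\epsilon_2)=-\sum_{i\leq3}c_{i4}\,x_i .
\]
This is well defined because the minors of the first three columns
vanish on $W$.  The equation $h_2=0$ gives $\psi(\gamma)=bu$.  So
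$\psi(\cJ_p)\subset u\,\cO_{W,p}$, that is, $u^{-1}\psi\in\cG_p$.  As
$Z$ is normal, \eqref{res.seq} lets us write
$u^{-1}\psi=\rho+\lambda\sigma$ with $\rho\in\cA_p$.  Evaluating at
$\gamma$ gives
\[
b=x_4\,\rho(\epsilon_1)+y_4\,\rho(\epsilon_2)+\lambda\,\sigma(\gamma).
\]
Since $x_4$ and $y_4$ vanish on $\Sigma$, the function $\sigma(\gamma)$
vanishes to order at most one on $\Sigma$ at $p$.  But
$\sigma(\gamma)$ lies in the ideal of $Z'$.  So either $p\notin Z'$, or
this ideal contains $v$ and a lifting of $\sigma(\gamma)$, which are
independent.  This completes the proof.
\end{proof}

Propositions \ref{generic}, \ref{step.one} and \ref{step.two}, followed
by Theorem \ref{smoothing}, give the following result.

\begin{theorem}
\label{five}
If $X$ has dimension $10$ or $11$ and $z\in\CH^5(X)$, then $2z$ is an
integral combination of classes of smooth subcanonical subvarieties.
\qed
\end{theorem}

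\begin{proof}[Proof of the Main Theorem]
If $c=1$ use Bertini's theorem, and if $d<c$ use
\cite[Theorem 1.2]{KV}.  Since $d\leq6$ and $c$ is odd, the remaining
cases are those of Corollary \ref{twice.three} and Theorem \ref{five}.
\end{proof}

\begin{remark}
In codimension $5$ the factor $2$ enters only through the double covers
in Proposition \ref{generic}.  The classes $f_*[Y]$ which occur there
are themselves smoothable.  The parity of the codimension matters
because the exponent starts at $e=c-1$ and falls by two at each step.
It reaches the subcanonical case $e=0$ only when $c$ is odd.
\end{remark}

\end{document}
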